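\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\unit}{\mathbf{1}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Un}{\mathcal{U}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Preservers of Jordan products of operator commuting unitaries]{Preservers of Jordan products of operator commuting unitaries in JBW$^*$-algebras: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\A$ and $\B$ be JBW$^*$-algebras having no direct summand of type $I_1$ or $I_2$, and let $\Phi$ be a homeomorphism between their sets of unitaries which preserves the Jordan products of operator commuting pairs. A theorem of Escolano, Hamhalter, Peralta and Villena states that
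$$\Phi(e^{ia})=e^{i\beta(a)}\circ e^{i\,c\circ\theta(a)}\qquad(a\in\A_{sa}),$$
where $\theta$ is a Jordan $^*$-isomorphism, $\beta$ is linear and centre-valued, and $c$ is central and invertible. We give a short proof which uses no form of Gleason's theorem or Dye's theorem, and no description of linear commutativity preservers. No algebraic assumption on $\Phi^{-1}$ is needed, and $c$ turns out to be a symmetry.
\end{abstract}

\maketitle

\section{Introduction}

Algebraic operations on quantum observables have a clear physical meaning when the observables are compatible. It is therefore natural to ask how much of an operator algebra is determined by the products of its commuting elements. This is the point of view of the piecewise structures studied by Heunen and Reyes \cite{HR}. In a Jordan algebra, compatibility of $a$ and $b$ is expressed by \emph{operator commutativity}, that is, by the identity $a\circ(b\circ x)=b\circ(a\circ x)$ for all $x$.\smallskip

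Let $\Un(\A)$ denote the set of unitaries of a JBW$^*$-algebra $\A$. We are concerned with norm homeomorphisms $\Phi:\Un(\A)\to\Un(\B)$ such that
\begin{equation}\label{eq:piecewise}
\Phi(u\circ v)=\Phi(u)\circ\Phi(v)\quad\hbox{whenever $u,v\in\Un(\A)$ operator commute.}
\end{equation}
For von Neumann algebras, bicontinuous piecewise isomorphisms of unitary groups were described by Hamhalter \cite[Theorem 5.2]{Ham}. Escolano, Hamhalter, Peralta and Villena \cite[Theorem 3.7]{EHPV} extended the description to JBW$^*$-algebras with no summands of type $I_1$ or $I_2$. They obtained a Jordan $^*$-isomorphism $\theta:\A\to\B$, a real linear mapping $\beta:\A_{sa}\to Z(\B_{sa})$ and an invertible $c\in Z(\B_{sa})$ with
$$\Phi(e^{ia})=e^{i\beta(a)}\circ e^{i\,c\circ\theta(a)}\qquad(a\in\A_{sa}).$$
Their proof writes $\Phi(e^{ia})=e^{if(a)}$ and applies two deep theorems to $f$. Linearity comes from the Mackey--Gleason theorem for vector measures on JBW$^*$-algebras \cite{EPV2}. The form of $f$ then comes from the description of linear preservers of operator commutativity \cite[Theorem 8.10]{EPV1}. Each of these theorems is the outcome of a long paper.\smallskip

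The purpose of this note is to prove the result from the basic facts (P1)--(P5) recalled in section~\ref{sec:generator}, with no decomposition into types. We reverse the order of the argument, finding $c$ and $\theta$ first and proving linearity last. What makes this possible is the identity $e^{2\pi ip}=\unit$, which forces $f(p)$ to have integer spectrum for each projection $p$.\smallskip

In section~\ref{sec:generator} we construct $f$, following the idea of \cite{Ham} and \cite[Proposition 3.1]{EHPV}. In section~\ref{sec:projections} we show that, for a suitable central symmetry $c$, the element $c\circ f(p)$ agrees modulo the centre with a projection $\theta(p)$ depending additively on $p$. The strategy of extracting an orthoisomorphism after settling a sign goes back to Dye \cite{Dye}, and was applied to Hilbert isometries of JBW-algebras by Lemmens, Roelands and Wortel \cite{LRW}. That $\theta$ extends to a Jordan isomorphism is a special case of a theorem of Bunce and Wright \cite{BW}. Our $\theta$ is norm continuous, and in section~\ref{sec:dye} we prove this case directly, using a geometric argument of Piron \cite{Piron,CKM}. Finally, $\beta=f-c\circ\theta$ is integer-valued on projections, and this gives a quick proof of its linearity in section~\ref{sec:main}.\smallskip

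The resulting Theorem~\ref{t:main} is slightly stronger than \cite[Theorem 3.7]{EHPV}. It assumes \eqref{eq:piecewise} for $\Phi$ alone, as does the abstract of \cite{EHPV}, while the proof given there also assumes it for $\Phi^{-1}$. It also yields $c^2=\unit$. The separate results of \cite{EHPV} on quadratic mappings are not treated here.

\section{The generator of a preserver of Jordan products}\label{sec:generator}

Let $M$ be a JBW-algebra, that is, the self-adjoint part of a JBW$^*$-algebra. We write $Z(M)$ for its centre and $\Proj(M)$ for its set of projections, and we put $U_a(b)=2a\circ(a\circ b)-a^2\circ b$. The central cover of a projection $p$ is denoted by $C(p)$, and $M_p=U_p(M)$. The projection $p$ is \emph{abelian} if $M_p$ is associative. A \emph{symmetry} is an element $s\in M$ with $s^2=\unit$; then $U_s$ is an automorphism fixing the centre. We call an element \emph{integral} if its spectrum lies in $\mathbb{Z}$.\smallskip

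From now on ``commute'' means ``operator commute'', $S'$ is the set of elements of $M$ commuting with every element of $S$, and the product of commuting elements may be written by juxtaposition. Continuity refers to the norm. We shall use the following standard facts.

\begin{enumerate}[(P1)]
\item Elements $a,b\in M$ commute if, and only if, they generate an associative subalgebra. In that case any two elements of the JBW-subalgebra generated by $a,b,\unit$ commute \cite[Theorem]{vdW}. Every element is a norm limit of linear combinations of mutually orthogonal spectral projections of it \cite[Proposition 4.2.3]{HOS}.

\item (Shirshov--Cohn.) The JBW-subalgebra generated by two elements and $\unit$ is isomorphic to a weakly closed Jordan algebra of self-adjoint operators on a Hilbert space (\cite[Theorem 7.2.5]{HOS}, \cite[\S 3]{vdW}). Applying this and (P1) to real and imaginary parts, we see that a unitary $u$ generates a commutative C$^*$-algebra $C^*(u)$ of mutually operator commuting elements.

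\item For $p\in\Proj(M)$ we have $\{p\}'=M_p+M_{\unit-p}$ and $Z(M_p)=Z(M)p$ \cite[Lemma 2.5.5 and Proposition 5.2.17]{HOS}. Hence $\{p\}''=Z(M)p+Z(M)(\unit-p)$.

\item If $C(p)C(q)\ne0$, then $U_s(e)\le q$ for some symmetry $s$ and some non-zero projection $e\le p$. This follows from the comparison theorem \cite[Theorem 5.2.13]{HOS}.

\item (Halving.) Every projection is an orthogonal sum $e+p_1+p_2$, where $e$ is abelian and $p_2=U_s(p_1)$ for a symmetry $s$ (cf. \cite[5.2.14]{HOS}).
\end{enumerate}

We say that $v\in M$ \emph{links} two orthogonal projections $p_1,p_2$ if $v^2=p_1+p_2$ and $p_1\circ v=p_2\circ v=\frac12v$. In that case the symmetry $v+\unit-p_1-p_2$ exchanges them. Conversely, if a symmetry $s$ exchanges them, then $2p_1\circ s$ links them. Let us recall how (P5) is obtained. A non-abelian projection $p$ has a subprojection $r$ with $C(r)C(p-r)\neq0$, so by (P4) it dominates a non-zero linked pair. One then adds up a maximal orthogonal family of such pairs, together with their links.\smallskip

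The next lemma is also well known.

\begin{lemma}\label{l:two}
Let $p,q\in\Proj(M)$.
\begin{enumerate}[$(a)$]
\item There is a symmetry $\sigma$ with $U_\sigma U_p(q)=U_q(p)$.
\item If $q=U_s(p)$ for a symmetry $s$, then $p$ and $q$ are joined by a continuous path of projections.
\end{enumerate}
\end{lemma}

\begin{proof}
By (P2) we may compute with operators. Put $a=p+q-\unit$ and $b=p-q$, and let $n$ be the kernel projection of $a$. Then $ab=-ba$, $ap=qa$, $a^2p=pa^2=pqp$ and $a^2q=qa^2=qpq$.

$(a)$ For $\sigma=\sgn(a)+n$ we get $\sigma pqp\sigma=\sigma|a|p|a|\sigma=apa=qpq$.

$(b)$ Here $sa=as$ and $sb=-bs$. So $\sigma=\sgn(a)+sn$ is a symmetry with $\sigma\circ(a\pm b)=|a|\geq0$, where $a+b=2p-\unit$ and $a-b=2q-\unit$. Every element $x$ of the two segments joining $\sigma$ to $a\pm b$ therefore satisfies $x^2\ge\frac12\unit$. The projections $\frac12(\unit+\sgn x)$ form the required path.
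\end{proof}

A mapping on $M$ is \emph{quasi-linear} if it is real homogeneous and additive on commuting pairs. By (P1), it is then linear on each associative subalgebra. If it is also continuous, it is determined by its values on projections, and its range lies in their closed linear span.\smallskip

We call a homeomorphism $f:M\to N$ between JBW-algebras \emph{admissible} if each of $f$ and $f^{-1}$ is quasi-linear, preserves commutativity, preserves integrality, and maps the commutant of every projection onto the commutant of some projection.

\begin{proposition}\label{p:generator}
Let $\A,\B$ be JBW$^*$-algebras and let $\Phi:\Un(\A)\to\Un(\B)$ be a homeomorphism satisfying \eqref{eq:piecewise}. Then there is an admissible $f:\A_{sa}\to\B_{sa}$ with $\Phi(e^{ia})=e^{if(a)}$ for all $a\in\A_{sa}$.
\end{proposition}

\begin{proof}
The unitary $\Phi(\unit)$ is idempotent, so it equals $\unit$. If $a,b\in\A_{sa}$ commute, the mapping $(s,t)\mapsto\Phi(e^{i(sa+tb)})$ turns sums in $\mathbb{R}^2$ into Jordan products. Hence the closed span of its range is an associative Banach algebra. In this algebra $t\mapsto\Phi(e^{ita})$ is a norm continuous group of unitaries, so it equals $e^{itf(a)}$ for a unique self-adjoint $f(a)$. Clearly $f$ is homogeneous, and $f(a),f(b)$ commute by (P1). Differentiating $e^{itf(a+b)}=e^{itf(a)}\circ e^{itf(b)}$ at $0$ shows that $f$ is quasi-linear.\smallskip

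In either algebra, $a\mapsto e^{ia}$ is a homeomorphism from the ball $\|a\|<\pi/3$ onto the set of unitaries with $\|u-\unit\|<1$. For all $a$ in a small open ball about $0$ we have $\|e^{itf(a)}-\unit\|<1$ for $0\le t\le1$, and hence $\|f(a)\|<\pi/3$. Thus $f(a)=-i\log\Phi(e^{ia})$ maps this ball homeomorphically onto a neighbourhood of $0$. By homogeneity, $f$ is a homeomorphism onto $\B_{sa}$. Since $a$ is integral exactly when $e^{2\pi ia}=\unit$, both $f$ and $f^{-1}$ preserve integrality.\smallskip

As $\Phi(u^2)=\Phi(u)^2$, the formula $\Phi(\unit-2p)=\unit-2\psi(p)$ defines a bijection $\psi$ between the sets of projections. We claim that
\begin{equation}\label{eq:commutants}
a\hbox{ commutes with }p\iff f(a)\hbox{ commutes with }\psi(p).
\end{equation}
The direct implication holds because $\unit-2\psi(p)=e^{i\pi f(p)}$. For the converse we may assume $\|a\|\le1$. Let $u$ be the unitary with $\Phi(u)=(\unit-2\psi(p))e^{if(a)}$. Squaring gives $u^2=e^{2ia}$, so $a\in C^*(u)$. Now \eqref{eq:piecewise} yields $\Phi(ue^{-ia})=\unit-2\psi(p)$. Hence $\unit-2p=ue^{-ia}$ also lies in $C^*(u)$, which proves the claim.\smallskip

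Finally, suppose that $f(a)$ and $f(b)$ commute. Let $r$ and $\psi(p)$ be spectral projections of $a$ and $f(b)$, respectively. By \eqref{eq:commutants}, $p$ commutes with $a$, hence with $r$. So $\psi(p)$ commutes with $f(r)$, hence with $\psi(r)$. Letting $p$ vary, we see that $f(b)$ commutes with $\psi(r)$, that is, $b$ commutes with $r$. Letting $r$ vary, we see that $a$ and $b$ commute. Thus $f^{-1}$ preserves commutativity, and consequently it is quasi-linear.
\end{proof}

\section{Admissible mappings on projections}\label{sec:projections}

A mapping $\theta$ between sets of projections is called \emph{additive} if $\theta(p+q)=\theta(p)+\theta(q)$ for orthogonal $p$ and $q$. It then preserves $0$, order and orthogonality.

\begin{proposition}\label{p:projections}
Let $f:M\to N$ be an admissible mapping between JBW-algebras with no direct summand of type $I_1$. Then there are a central symmetry $c\in N$ and a continuous additive bijection $\theta:\Proj(M)\to\Proj(N)$ such that $cf(p)-\theta(p)$ is central and integral for every $p\in\Proj(M)$.
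\end{proposition}

\begin{proof}
We have $f(S')=f(S)'$ for all $S\subseteq M$, and in particular $f(Z(M))=Z(N)$. Write $a\equiv b$ if $a-b$ is central. Both $f$ and $f^{-1}$ respect this relation. Let $D(b)$ be the least central projection for which $(\unit-D(b))b$ is central. If $q$ is a projection and $k$ is central, then $kq$ is central exactly when its support projection $\supp(k)q$ is. It follows that $D(kq)=\supp(k)D(q)$.\smallskip

\emph{Step 1. For each central projection $z\in M$ there is a unique central projection $\tilde z\in N$ with $f(za)\equiv\tilde zf(a)$ for all $a\in M$.}

Take projections $p\le z$ and $r\le\unit-z$. Both lie in $\{p+r\}''$. So (P3) gives a projection $q$ and central elements $k,l$ with $f(p)\equiv kq$ and $f(r)\equiv lq$. The element $klq\equiv lf(p)\equiv kf(r)$ commutes with $f((\unit-z)a)$ and with $f(za)$, hence with their sum $f(a)$, for every $a$. It is therefore central, and
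$$D(f(p))D(f(r))=D(klq)=0.$$
Put $\tilde z=\sup_{p\le z}D(f(p))$. Then $(\unit-\tilde z)f(p)$ and $\tilde zf(r)$ are central for all such $p$ and $r$. By spectral approximation, $(\unit-\tilde z)f(za)$ and $\tilde zf((\unit-z)a)$ are central for all $a$, whence $f(za)\equiv\tilde zf(a)$. Uniqueness holds because $N$ has no non-zero associative summand.

By uniqueness, $z\mapsto\tilde z$ preserves products and complements, and the same construction for $f^{-1}$ gives its inverse. We use it to identify the central projections of $M$ and $N$, and hence their integral central elements. For such an element $k$ and any $a\in M$ we now have
$$f(ka)\equiv kf(a),\qquad D(f(a))=D(a).$$

\emph{Step 2. For each $p\in\Proj(M)$ there is a unique projection $\varphi(p)\equiv f(p)$ with central cover $C(p)$. The central element $\kappa(p)=f(p)-\varphi(p)$ is integral and locally constant in $p$.}

Let $f(\{p\}')=\{q\}'$. Being integral, $f(p)$ is an integer combination of projections in $\{q\}''$. By (P3), $f(p)\equiv kq$ with $k$ central and integral. Likewise $f^{-1}(q)\equiv lp$ with $l$ central and integral. Then $q\equiv klq$, so $k$ takes only the values $\pm1$ on $D(q)$. Since $-q\equiv\unit-q$, it follows that $f(p)\equiv q_0$ for a projection $q_0$, and $D(q_0)=D(p)$. The projection
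\begin{equation}\label{eq:phi}
\varphi(p)=D(p)q_0+(\unit-D(p))p,
\end{equation}
whose second summand is central, has the required properties, because $D(p)q_0$ and $D(p)p$ both have central cover $D(p)$. The element $\kappa(p)$ is a difference of commuting integral elements, so it is integral.

The remaining assertions follow from one observation: if $q_1,q_2$ are projections with the same central cover, $k$ is central and integral, and $\|q_1-q_2-k\|<1$, then $k=0$. Indeed, let $y$ be the spectral projection of $k$ for $[1,\infty)$. Then $y(q_1-q_2)\ge\delta y$ for some $\delta>0$. This forces $yq_1=y$ and $yq_2=0$, so $y=0$. Thus $k\le0$, and by symmetry $k\ge0$. Uniqueness of $\varphi(p)$ is the case $k=q_1-q_2$. Moreover, if $\|p-r\|<1$, then $C(p)=C(r)$, and if in addition $\|f(p)-f(r)\|<1$, the observation gives $\kappa(p)=\kappa(r)$.

In particular $\varphi$ is continuous. By uniqueness it is a bijection, with inverse constructed from $f^{-1}$. From uniqueness and \eqref{eq:phi} we also get
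\begin{equation}\label{eq:rules}
\varphi(\unit-p)=\unit-\varphi(p),\qquad\varphi(zp)=z\varphi(p)\quad(z\hbox{ a central projection}).
\end{equation}

By a \emph{triple over} a non-zero central projection $z$ we mean three orthogonal projections $p_1,p_2,p_3\in M$ with sum $z$, each having central cover $z$. By \eqref{eq:rules}, both $\varphi(p_i)$ and $z-\varphi(p_i)$ then have central cover $z$. The $\varphi(p_i)$ commute, and their sum is central, being congruent to $f(z)$. On $z$ this sum can take neither the value $0$ nor the value $3$. Hence
$$\varphi(p_1)+\varphi(p_2)+\varphi(p_3)=z+d$$
for a central projection $d\le z$, which we call the \emph{defect} of the triple. Multiplying a triple by a non-zero central projection $y\le z$ multiplies its defect by $y$.\smallskip

\emph{Step 3. All triples over the same $z$ have the same defect.}

Consider first two triples $(p,p_2,p_3)$ and $(p,r_2,r_3)$ with a common member, and suppose that their defects differ. After multiplying by a central projection, and interchanging the triples if necessary, we may assume that the defects are $0$ and $z$. For the second triple this says that $z-\varphi(p)$, $z-\varphi(r_2)$ and $z-\varphi(r_3)$ add up to $z$, and so are orthogonal. Therefore
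$$\varphi(p_j)\le z-\varphi(p)\le\varphi(r_2)\qquad(j=2,3).$$
It follows that $r_2$ commutes with $p_j$, and that $f(r_2-p_j)$ is congruent to a projection. Since $\varphi$ is onto, $r_2-p_j$ is congruent to a projection too. The four projections $g_{ij}=r_ip_j$ ($i,j=2,3$) are orthogonal, their row sums are the $r_i$, their column sums are the $p_j$, and
$$r_2-p_2=g_{23}-g_{32},\qquad r_2-p_3=g_{22}-g_{33}.$$
Now if orthogonal projections $g,h$ satisfy $g-h=q+k$, with $q$ a projection and $k$ central, then applying $U_g$ and $U_h$ gives $k\ge0$ on $C(g)$ and $k\le-1$ on $C(h)$. Thus $C(g_{23})C(g_{32})=C(g_{22})C(g_{33})=0$. So some non-zero central projection $y\le z$ annihilates one entry on each diagonal of the $2\times2$ array $(g_{ij})$, and hence a whole row or column. This contradicts $C(r_i)=C(p_j)=z$.

Next, $\kappa(U_s(p))=\kappa(p)$ for every symmetry $s$, by Step 2 and Lemma~\ref{l:two}$(b)$. Since $\sum_i\varphi(p_i)=f(z)-\sum_i\kappa(p_i)$, applying $U_s$ to a triple does not change its defect.

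Suppose finally that two arbitrary triples $(p_i)$ and $(r_i)$ over $z$ have different defects, which we may again take to be $0$ and $z$. By (P4), after applying some $U_s$ to the first triple, there is a non-zero projection $e\le p_1,r_1$. Multiplying by $C(e)$, we may assume $C(e)=z$. Then consecutive triples in the list
$$(p_1,p_2,p_3),\quad(e,p_2,z-e-p_2),\quad(e,r_2,z-e-r_2),\quad(r_1,r_2,r_3)$$
have a common member, a contradiction.\smallskip

\emph{Step 4. Correction of the sign.}

Let $w$ be the supremum of the defects of all triples. By Step 3, the defects of triples over $z$ and $z'$ agree on $zz'$, so every triple over $z$ has defect $wz$. Put $c=\unit-2w$. The mapping $cf$ is admissible and induces the same identification of central projections as $f$. Let $\theta$ be the continuous bijection which Step 2 associates with $cf$. Only its additivity remains to be proved.

For a triple over $z$ we have $\theta(p_i)=(\unit-w)\varphi(p_i)+w(z-\varphi(p_i))$ by uniqueness, and so $\sum_i\theta(p_i)=z$. Now let $p_1,p_2$ be any orthogonal projections, and put $p_3=\unit-p_1-p_2$. Let $y$ be an atom of the finite Boolean algebra generated by the $C(p_i)$. Either $(yp_i)$ is a triple over $y$, or some $yp_i$ vanishes. In both cases $\sum_i\theta(yp_i)=y$, in the second by \eqref{eq:rules} for $\theta$. Summing over $y$, we obtain $\theta(p_1)+\theta(p_2)=\unit-\theta(p_3)=\theta(p_1+p_2)$.
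\end{proof}

\section{Continuous additive bijections between projection lattices}\label{sec:dye}

Throughout this section $M$ and $N$ are JBW-algebras, $M$ has no direct summand of type $I_2$, and $\theta:\Proj(M)\to\Proj(N)$ is a continuous additive bijection. We begin in dimension three. The argument is Piron's descent along great circles (see \cite{Piron,CKM}), shortened by continuity.

\begin{lemma}\label{l:piron}
Let $P$ be a continuous mapping from the unit sphere of $\mathbb{R}^3$ to $\Proj(N)$ whose sum over every orthonormal basis is one and the same projection. Then $U_{P(\nu)}(P(\xi))=\langle\xi,\nu\rangle^2P(\nu)$ for all unit vectors $\nu,\xi$.
\end{lemma}

\begin{proof}
Identify $\mathbb{R}^3$ with $\mathbb{C}\times\mathbb{R}$ so that $\nu=(0,1)$, and put $g(\xi)=U_{P(\nu)}(P(\xi))\ge0$. Then $g$ vanishes on the equator, and its sum over every orthonormal basis is $P(\nu)$. Hence $g$ is even, and its sum over an orthonormal pair depends only on the plane spanned by the pair.

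For $\zeta\in\mathbb{C}\setminus\{0\}$ let $G(\zeta)$ be the value of $g$ at the normalization of $(\zeta,1)$. The vector $(i\zeta,0)$ is horizontal and orthogonal to $(\zeta,1)$, and the plane which they span contains $((1+it)\zeta,1)$ for all real $t$. Therefore $G((1+it)\zeta)\le G(\zeta)$, and
$$G(e^{it}\zeta)=\lim_{m\to\infty}G\big((1+it/m)^m\zeta\big)\le G(\zeta).$$
As $t$ and $\zeta$ are arbitrary, equality holds. So $g(\xi)=\gamma(\langle\xi,\nu\rangle^2)$ for a continuous $\gamma:[0,1]\to N$ with $\gamma(0)=0$ and $\gamma(1)=P(\nu)$. Every unit vector is the coordinate vector of $\nu$ in some orthonormal basis, so $\gamma(s)+\gamma(t)+\gamma(1-s-t)=P(\nu)$ whenever $s,t\ge0$ and $s+t\le1$. Thus $\gamma(s)+\gamma(t)=\gamma(s+t)$, and $\gamma(t)=tP(\nu)$.
\end{proof}

We next place copies of the real symmetric $3\times3$ matrices $H_3(\mathbb{R})$ inside $M$. This device is familiar from work on the Mackey--Gleason problem (cf. \cite{Chr}).

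\begin{lemma}\label{l:room}
Let $v$ link two non-zero projections $p_1,p_2\in M$. Then there are a non-zero projection $e\le p_1$ and a Jordan homomorphism $J:H_3(\mathbb{R})\to M$ with
$$J(E_{11})=e,\qquad J(E_{22})=U_v(e),\qquad J(E_{12}+E_{21})=2e\circ v.$$
\end{lemma}

\begin{proof}
There are non-zero linked projections $e_1\le p_1$ and $e_3\le\unit-p_2$. If $p_1$ is not abelian, both can be taken below $p_1$ by (P5). If $p_1$ is abelian, so is $p_2$, and $C(p_2)=C(p_1)$. Then $C(p_1)-p_1-p_2\ne0$, because $M$ has no summand of type $I_2$, and we apply (P4) to $p_1$ and this projection.

Let $v_3$ link $e_1$ and $e_3$. The element $v_2=2e_1\circ v$ links $e_1$ and $e_2=U_v(e_1)\le p_2$. All of $e_1,e_2,e_3,v_2,v_3$ lie in the subalgebra generated by $e_1+2e_2+3e_3$ and $v_2+v_3$, so by (P2) we may regard them as operators. With $v_1=e_1$, the operators $v_ke_1v_l$ form a system of $3\times3$ matrix units. Their real symmetric combinations are spanned by $e_1,e_2,e_3,v_2,v_3$ and $v_2\circ v_3$, and so belong to $M$. This defines $J$, with $e=e_1$.
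\end{proof}

The next lemma says that $q$ and $\theta(q)$ can be compressed to nearly the same scalar.

\begin{lemma}\label{l:compress}
Let $p,q\in\Proj(M)$ with $p\neq0$, and let $\varepsilon>0$. There are $\lambda\in[0,1]$ and a non-zero projection $e\le p$ such that
\begin{equation}\label{eq:compress}
\|U_e(q)-\lambda e\|\le\varepsilon,\qquad\|U_{\theta(e)}(\theta(q))-\lambda\theta(e)\|\le\varepsilon.
\end{equation}
These inequalities persist when $e$ is replaced by a subprojection.
\end{lemma}

\begin{proof}
The last assertion is clear, since $\theta$ preserves order and compressions are contractive. For the first we use (P2) and the usual form of a pair of projections (cf. \cite{Halmos}). Put $s=2p-\unit$, $t=2q-\unit$ and $h=s\circ t$. Then $h$ commutes with $s$ and $t$, while $t-hs$ anticommutes with $s$ and has square $\unit-h^2$. With $a=\arccos h$ and $u=\sgn(t-hs)$ we get
$$t=(\cos a)s+(\sin a)u.$$
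Here $a$ commutes with $s$ and $u$, $su=-us$, and $u^2$ is the spectral projection of $a$ for $(0,\pi)$. Apply to $a$ a step function $[0,\pi]\to[0,\pi]$ which fixes the endpoints and is uniformly close to the identity, and call the result $a_0$. Then $(\cos a_0)s+(\sin a_0)u=2q_0-\unit$ for a projection $q_0\in M$ as close to $q$ as we wish. Since $\theta$ is continuous, it suffices to prove \eqref{eq:compress} for $q_0$ with $\varepsilon=0$.

Choose an eigenvalue $2\alpha$ of $a_0$ whose eigenprojection $r$ satisfies $p_1:=rp\ne0$, and put $p_2=r-p_1$. If $2\alpha$ is $0$ or $\pi$, then $p_1\le q_0$ or $p_1\le\unit-q_0$, and we take $e=p_1$. Otherwise $r\le u^2$, the element $v=ru$ links $p_1$ and $p_2$, and
$$q_0=(\cos^2\alpha)p_1+(\sin^2\alpha)p_2+(\sin\alpha\cos\alpha)v+(\unit-r)q_0.$$
Take $e$ and $J$ from Lemma~\ref{l:room}, and let $\xi=(\cos\alpha,\sin\alpha,0)^T$. The element $v-2e\circ v=2(p_1-e)\circ v$ links $p_1-e$ and $p_2-U_v(e)$. Hence the last formula gives $q_0=J(\xi\xi^T)+q_1$, where $J(\xi\xi^T)\le e+U_v(e)$ and $q_1$ is a projection orthogonal to $e+U_v(e)$. Thus $U_e(q_0)=(\cos^2\alpha)e$. By additivity of $\theta$ and Lemma~\ref{l:piron}, applied to $P(\eta)=\theta(J(\eta\eta^T))$, we also have
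\[U_{\theta(e)}(\theta(q_0))=U_{\theta(e)}(P(\xi))=(\cos^2\alpha)\theta(e).\qedhere\]
\end{proof}

Linearity now follows by repeated compression, in the spirit of the excision of pure states \cite{AAP}.

\begin{proposition}\label{p:dye}
The mapping $\theta$ extends to an isometric Jordan isomorphism from $M$ onto $N$.
\end{proposition}

\begin{proof}
Let $q_1,\dots,q_n$ be arbitrary projections and $\alpha_1,\dots,\alpha_n\in\mathbb{R}$. Put $a=\sum_i\alpha_iq_i$, $b=\sum_i\alpha_i\theta(q_i)$ and $K=\sum_i|\alpha_i|$. Choose $\rho$ in the spectrum of $b$ with $|\rho|=\|b\|$, and let $\varepsilon>0$. Since $\theta$ is onto, the spectral projection of $b$ for $(\rho-\varepsilon,\rho+\varepsilon)$ is $\theta(p)$ for some $p\ne0$. Starting from $p$, apply Lemma~\ref{l:compress} to $q_1,\dots,q_n$ in turn, each time below the projection just obtained. We get a non-zero $e\le p$ and a number $\lambda=\sum_i\alpha_i\lambda_i$ with
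\begin{gather*}
\|U_e(a)-\lambda e\|\le K\varepsilon,\qquad\|U_{\theta(e)}(b)-\lambda\theta(e)\|\le K\varepsilon,\\
\|U_{\theta(e)}(b)-\rho\theta(e)\|\le\varepsilon.
\end{gather*}
As $e$ and $\theta(e)$ are non-zero, $\|b\|\le\|a\|+(2K+1)\varepsilon$. Hence $\|b\|\le\|a\|$, so $a\mapsto b$ is well defined and extends to a linear contraction from $M$ to $N$. It preserves squares and norms of linear combinations of orthogonal projections, so it is an isometric Jordan homomorphism. Its range is closed and contains $\Proj(N)$, and therefore equals $N$.
\end{proof}

\section{The central term and the main theorem}\label{sec:main}

One more lemma is needed, and it holds in every JBW-algebra.

\begin{lemma}\label{l:integer}
A continuous quasi-linear mapping $\mu:M\to\mathbb{R}$ which takes integer values on projections is linear.
\end{lemma}

\begin{proof}
Continuity at $0$ and homogeneity give a bound $L$ for $|\mu|$ on $\Proj(M)$. By Lemma~\ref{l:two}$(b)$, for every symmetry $s$ we have $\mu U_s=\mu$ on projections, and hence on $M$. Lemma~\ref{l:two}$(a)$ then yields
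\begin{equation}\label{eq:trace}
\mu(U_p(q))=\mu(U_q(p))\qquad(p,q\in\Proj(M)).
\end{equation}

Call a projection $p$ \emph{good} if $\mu$ is linear on $M_p$. Abelian projections are good. We claim that every projection is a finite orthogonal sum of good ones. Choose $m$ with $2^m>L$. Applying (P5) $m$ times, we write the given projection as an orthogonal sum of finitely many abelian projections and of projections $p_1,\dots,p_{2^m}$ which are carried onto one another by products of automorphisms $U_s$. Any projection $r\le p_j$ then has $2^m$ orthogonal copies with the same value of $\mu$. So $2^m|\mu(r)|\le L$, and the integer $\mu(r)$ is zero. Thus $\mu$ vanishes on each $M_{p_j}$, which proves the claim.

Write $\unit=e_1+\dots+e_n$ with each $e_i$ good. The functional $\ell(a)=\sum_i\mu(U_{e_i}(a))$ is linear and continuous. For a good projection $p$, \eqref{eq:trace} gives
$$\ell(p)=\sum_i\mu(U_p(e_i))=\mu(U_p(\unit))=\mu(p).$$
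Hence $\mu=\ell$ on all projections, and so on $M$.
\end{proof}

\begin{theorem}\label{t:main}
Let $\A$ and $\B$ be JBW$^*$-algebras having no direct summand of type $I_1$ or $I_2$. Let $\Phi:\Un(\A)\to\Un(\B)$ be a homeomorphism such that $\Phi(u\circ v)=\Phi(u)\circ\Phi(v)$ for all operator commuting $u,v\in\Un(\A)$. Then there are a linear Jordan $^*$-isomorphism $\theta:\A\to\B$, a bounded real linear mapping $\beta:\A_{sa}\to Z(\B_{sa})$ and a central symmetry $c\in\B_{sa}$ such that
$$\Phi(e^{ia})=e^{i\beta(a)}\circ e^{i\,c\circ\theta(a)}=e^{i\beta(a)}\circ\theta\big(e^{i\,\theta^{-1}(c)\circ a}\big)\qquad(a\in\A_{sa}).$$
\end{theorem}

\begin{proof}
Take $f$ from Proposition~\ref{p:generator}, and $c$ and $\theta$ from Proposition~\ref{p:projections}. By Proposition~\ref{p:dye}, $\theta$ extends to a Jordan isomorphism $\A_{sa}\to\B_{sa}$, and by complexification to a Jordan $^*$-isomorphism $\A\to\B$.

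The mapping $\beta=f-c\theta$ on $\A_{sa}$ is continuous and quasi-linear, and $\beta(p)=c(cf(p)-\theta(p))$ is central and integral for every projection $p$. So $\beta$ takes its values in $Z(\B_{sa})$. By Lemma~\ref{l:integer}, its composition with each character of $Z(\B_{sa})$ is linear, and therefore $\beta$ is linear. Since $\beta(a)$ is central,
$$\Phi(e^{ia})=e^{i(\beta(a)+c\circ\theta(a))}=e^{i\beta(a)}\circ e^{i\,c\circ\theta(a)}.$$
The second formula follows because $\theta$ preserves products and exponentials.
\end{proof}

\begin{example}
The central term cannot be omitted in general. For $\A=\B=M_3(\mathbb{C})\oplus M_3(\mathbb{C})$, the mapping $\Phi(u,v)=(u,(\det u)v)$ satisfies the hypotheses of Theorem~\ref{t:main}. Here $\theta$ is the identity, $c=\unit$ and $\beta(a,b)=(0,\operatorname{tr}(a)\unit)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AAP} C.A. Akemann, J. Anderson, G.K. Pedersen, Excising states of C$^*$-algebras, \emph{Canad. J. Math.} \textbf{38} (1986), 1239--1260.

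\bibitem{BW} L.J. Bunce, J.D.M. Wright, On Dye's theorem for Jordan operator algebras, \emph{Expo. Math.} \textbf{11} (1993), 91--95.

\bibitem{Chr} E. Christensen, Measures on projections and physical states, \emph{Comm. Math. Phys.} \textbf{86} (1982), 529--538.

\bibitem{CKM} R. Cooke, M. Keane, W. Moran, An elementary proof of Gleason's theorem, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{98} (1985), 117--128.

\bibitem{Dye} H.A. Dye, On the geometry of projections in certain operator algebras, \emph{Ann. of Math.} \textbf{61} (1955), 73--89.

\bibitem{EHPV} G.M. Escolano, J. Hamhalter, A.M. Peralta, A.R. Villena, Quadratic \& additive mappings on operator commuting elements in JBW$^*$-algebras, arXiv preprint, March 2026.

\bibitem{EPV1} G.M. Escolano, A.M. Peralta, A.R. Villena, Preservers of operator commutativity, \emph{J. Math. Anal. Appl.} \textbf{552} (2025), Paper No. 129796, 64 pp.

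\bibitem{EPV2} G.M. Escolano, A.M. Peralta, A.R. Villena, The Mackey--Gleason--Bunce--Wright problem for vector-valued measures on projections in a JBW$^*$-algebra, arXiv:2509.03213.

\bibitem{Halmos} P.R. Halmos, Two subspaces, \emph{Trans. Amer. Math. Soc.} \textbf{144} (1969), 381--389.

\bibitem{Ham} J. Hamhalter, Maps preserving products of commuting elements in von Neumann algebras, \emph{J. Math. Anal. Appl.} \textbf{523} (2023), Paper No. 127044.

\bibitem{HOS} H. Hanche-Olsen, E. St{\o}rmer, \emph{Jordan Operator Algebras}, Pitman, London, 1984.

\bibitem{HR} C. Heunen, M.L. Reyes, Active lattices determine AW$^*$-algebras, \emph{J. Math. Anal. Appl.} \textbf{416} (2014), 289--313.

\bibitem{LRW} B. Lemmens, M. Roelands, M. Wortel, Hilbert and Thompson isometries on cones in JB-algebras, \emph{Math. Z.} \textbf{292} (2019), 1511--1547; arXiv:1609.03473.

\bibitem{Piron} C. Piron, \emph{Foundations of Quantum Physics}, W.A. Benjamin, Reading, MA, 1976.

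\bibitem{vdW} J. van de Wetering, Commutativity in Jordan operator algebras, \emph{J. Pure Appl. Algebra} \textbf{224} (2020), Paper No. 106407.

\end{thebibliography}

\end{document}
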